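\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\pr}{\noindent {\it Proof.} \ }
\newcommand{\cc}{\tfrac{1}{2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The distribution of the summatory function of the M\"{o}bius
function, by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $M(x)$ for the summatory function of the M\"{o}bius function. Ng
showed that the Riemann hypothesis and the Gonek--Hejhal bound for the
second negative moment of $\zeta'(\rho)$ imply that $e^{-y/2}M(e^{y})$ has
a limiting distribution, and that the weak Mertens conjecture holds in
asymptotic form. We give a short proof which uses no explicit formula and
no estimate for a sum over pairs of zeros. By convexity, $1/\zeta(s)$ is
bounded in terms of its polar parts at two neighbouring zeros, and the
result then follows from Plancherel's theorem. The same inequality recovers
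Ng's upper bounds for $M(x)$, and gives a necessary and sufficient
condition for the weak Mertens conjecture.
\end{abstract}

\section{Introduction}

Let $\mu$ be the M\"{o}bius function, and put
\[
  M(x)=\sum_{n\le x}\mu(n), \qquad \phi(y)=e^{-y/2}M(e^{y}).
\]
Partial summation links these functions to the Riemann zeta function: for
$s=\sigma+it$ with $\sigma>1$,
\begin{equation}
  F(s):=\frac{1}{s\zeta(s)}=\int_{0}^{\infty}\phi(y)e^{-(s-1/2)y}\,dy .
  \label{eq:lap}
\end{equation}
Under the Riemann hypothesis (RH) we write the non-trivial zeros as
$\rho=\cc+i\gamma$, and call the real numbers $\gamma$ ordinates. At a
simple zero, $F$ has residue
\[
  r_{\gamma}=\frac{1}{\rho\zeta'(\rho)} .
\]
The average size of these residues is predicted by a conjecture of Gonek
\cite{G} and Hejhal \cite{Hej}, which includes the bound
\begin{equation}
  J_{-1}(T):=\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^{2}}\ll T .
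  \label{eq:j1}
\end{equation}
Simplicity of the zeros is understood to be part of~(\ref{eq:j1}). From
this bound we get
\begin{equation}
  \sum_{U\le|\gamma|\le 2U}|r_{\gamma}|^{2}\ll\frac{1}{U}\qquad (U\ge 1),
  \label{eq:dy}
\end{equation}
and hence the convergence of
\[
  \beta:=\sum_{\gamma}|r_{\gamma}|^{2}
  =\sum_{\gamma>0}\frac{2}{|\rho\zeta'(\rho)|^{2}} .
\]

We are concerned with two problems about $M(x)$. The first, raised by
Heath-Brown \cite{HB}, is whether $x^{-1/2}M(x)$ has a distribution
function. The second is the weak Mertens conjecture,
\begin{equation}
  \int_{1}^{X}\left(\frac{M(x)}{x}\right)^{2}dx\ll\log X .
  \label{eq:wmc}
\end{equation}
The main result of Ng \cite{Ng} settles both conditionally. We state it as
one theorem, which comprises Theorems 1$(iv)$, 2 and 3 of that paper.

\begin{theorem}
Suppose that RH holds and that $J_{-1}(T)\ll T$. \\
$(i)$ There is a probability measure $\nu$ on $\mathbb{R}$ such that
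\[
  \lim_{Y\to\infty}\frac{1}{Y}\int_{0}^{Y}f(e^{-y/2}M(e^{y}))\,dy
  =\int_{\mathbb{R}}f\,d\nu
\]
for every bounded continuous function $f$. \\
$(ii)$ As $X\to\infty$,
\[
  \int_{1}^{X}\left(\frac{M(x)}{x}\right)^{2}dx\sim\beta\log X .
\]
\end{theorem}

The essential point is that $\phi$ is approximated in mean square by the
real trigonometric polynomials
\[
  \phi_{T}(y)=\sum_{|\gamma|\le T}r_{\gamma}e^{i\gamma y}.
\]
Ng, building on Cram\'{e}r \cite{Cr} and Rubinstein and Sarnak \cite{RS},
proves this in two stages. He first derives a truncated explicit formula
for $M(x)$, using Perron's formula and lower bounds for $|\zeta(s)|$ on
selected horizontal lines. He then squares the tail of that formula and
estimates the resulting sum over pairs of zeros. Later work keeps this plan
and improves the second stage. Akbary, Ng and Shahabi \cite{ANS} put it in
a general setting and allow $J_{-1}(T)\ll T^{\theta}$ with
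$\theta<3-\sqrt{3}$. Meng \cite[Theorem 6]{Me} allows any $\theta<2$; see
also \cite{Ng2}.

Our proof has neither stage. Between two consecutive ordinates, $|F(s)|$ is
bounded by the two corresponding polar terms alone (Lemma 1). Squaring this
bound produces a single sum over zeros, however closely the zeros may
cluster. Plancherel's theorem, applied to~(\ref{eq:lap}), then gives the
approximation. The complete proof is in Section 2.

On the critical line, the inequality behind Lemma 1 is the analogue for
$\xi(s)$ of a lemma of Erd\H{o}s and Tur\'{a}n \cite{ET}: between two
adjacent nodes, the two corresponding fundamental polynomials of Lagrange
interpolation have sum at least $1$. The use of the Hadamard product to
compare $\zeta'(\rho)$ with nearby values of $\zeta(s)$ is also familiar;
see for instance \cite[Section 2]{BFM}. So are the use of Plancherel's
theorem for mean squares of error terms \cite[Chapter XII]{T}, and the
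passage from mean square approximation to a limiting distribution
\cite[Section 2]{ANS}. Our contribution is the observation that the
Erd\H{o}s--Tur\'{a}n inequality can replace the explicit formula.

Ng also proves three upper bounds \cite[Theorem 1$(i)$--$(iii)$]{Ng}. They
are not needed for Theorem 1, but we derive them in Section 3 so that all
three theorems of \cite{Ng} are covered. This takes one contour shift and a
standard mean value estimate.

\begin{theorem}
Under the hypotheses of Theorem 1, \\
$(i)$ $M(x)\ll x^{1/2}(\log x)^{3/2}$; \\
$(ii)$ $M(x)\ll x^{1/2}(\log\log x)^{3/2}$ outside a set of finite
logarithmic measure; \\
$(iii)$ $\int_{1}^{X}M(x)^{2}x^{-1}\,dx\ll X$.
\end{theorem}

It is classical that~(\ref{eq:wmc}) implies RH, the simplicity of the
zeros, and $\beta<\infty$ \cite[pp.\,376--380]{T}. In Section 4 we add one
step to the proof of Theorem 1 and obtain the converse, which appears to be
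new.

\begin{theorem}
The weak Mertens conjecture is true if and only if RH holds, all zeros of
$\zeta(s)$ are simple, and $\beta<\infty$. In that case both conclusions of
Theorem 1 hold.
\end{theorem}

We shall use the following textbook facts (see \cite[Chapters 12 and
15]{D}). With $G(s)=\cc(s-1)\pi^{-s/2}\Gamma(s/2)$, there is the Hadamard
product
\begin{equation}
  \xi(s):=G(s)\,s\zeta(s)=\frac{1}{2}\prod_{\rho}\left(1-\frac{s}{\rho}\right),
  \label{eq:had}
\end{equation}
in which conjugate zeros are taken together. The number of ordinates in
$(0,T]$ is
\begin{equation}
  N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
  \label{eq:nt}
\end{equation}
For Theorems 1 and 3 we need~(\ref{eq:nt}) only to know that the gaps
between consecutive ordinates are bounded. The least positive ordinate lies
between $14$ and $15$. For $T\ge 15$ we write $T^{*}$ for the largest
ordinate not exceeding $T$, so that $T^{*}\asymp T$. Implied constants may
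depend on the one in~(\ref{eq:j1}), and any other dependence is shown by a
subscript.

\section{Proof of Theorem 1}

We begin with the pointwise inequality on which the paper rests.

\begin{lemma}
Suppose that RH holds and that the zeros are simple. Let $\rho,\rho'$ be
zeros with consecutive ordinates $0<\gamma<\gamma'$. If $s=\cc+\delta+it$
with $|\delta|\le\frac{3}{4}$, $\gamma\le t\le\gamma'$ and
$s\ne\rho,\rho'$, then
\[
  |F(s)|\ll t^{\delta/2}
  \left(\frac{|r_{\gamma}|}{|s-\rho|}+\frac{|r_{\gamma'}|}{|s-\rho'|}\right).
\]
\end{lemma}

\pr Write $\xi(s)=(s-\rho)(s-\rho')Q(s)$. By~(\ref{eq:had}), $|Q(s)|$ is a
convergent product of positive constants and of the distances
$|\delta+i(t-\lambda)|$, where $\lambda$ runs over the ordinates other than
$\gamma$ and $\gamma'$. Each distance is at least $|t-\lambda|$, so
$|Q(s)|\ge|Q(\cc+it)|$. Each function $-\log|t-\lambda|$ is convex on
$[\gamma,\gamma']$. Hence $-\log|Q(\cc+it)|$ is convex there, and so is its
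exponential $1/|Q(\cc+it)|$. At the two endpoints this last function takes
the values $(\gamma'-\gamma)/|\xi'(\rho)|$ and
$(\gamma'-\gamma)/|\xi'(\rho')|$. Therefore
\[
  \frac{1}{|Q(s)|}
  \le\frac{\gamma'-t}{|\xi'(\rho)|}+\frac{t-\gamma}{|\xi'(\rho')|}
  \le\frac{|s-\rho'|}{|\xi'(\rho)|}+\frac{|s-\rho|}{|\xi'(\rho')|},
\]
and so
\begin{equation}
  \frac{1}{|\xi(s)|}\le
  \frac{1}{|\xi'(\rho)|\,|s-\rho|}+\frac{1}{|\xi'(\rho')|\,|s-\rho'|}.
  \label{eq:et}
\end{equation}
Now $F=G/\xi$ and $r_{\gamma}=G(\rho)/\xi'(\rho)$. Stirling's formula gives
$|G(s)|\asymp t^{3/4+\delta/2}e^{-\pi t/4}$. Since $\gamma'-\gamma\ll 1$,
it follows that
\[
  |G(s)|\asymp t^{\delta/2}|G(\rho)|\asymp t^{\delta/2}|G(\rho')| .
\]
Multiplying~(\ref{eq:et}) by $|G(s)|$ proves the lemma.

\medskip
Next we integrate along a vertical line.

\begin{lemma}
Under the hypotheses of Theorem 1, for $T\ge 15$ and
$0<|\delta|\le\frac{3}{4}$,
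\[
  \int_{|t|\ge T}|F(\cc+\delta+it)|^{2}\,dt\ll\frac{T^{\delta-1}}{|\delta|}.
\]
\end{lemma}

\pr By symmetry we may take $t\ge T$. Square the bound of Lemma 1 and
integrate over each gap between ordinates. As an ordinate borders only two
gaps, the total is
\[
  \ll\sum_{\gamma\ge T^{*}}\gamma^{\delta}|r_{\gamma}|^{2}
  \int_{-\infty}^{\infty}\frac{dt}{\delta^{2}+(t-\gamma)^{2}}
  =\frac{\pi}{|\delta|}\sum_{\gamma\ge T^{*}}\gamma^{\delta}|r_{\gamma}|^{2}.
\]
The last sum is $O(T^{\delta-1})$, by~(\ref{eq:dy}) with
$U=T^{*},2T^{*},4T^{*},\ldots$.

\medskip
To return from $F$ to $\phi$ we use the Paley--Wiener theorem
\cite[Theorem 19.2]{Ru}: if $f$ is holomorphic for $\sigma>a$ and
$\sup_{\sigma>a}\int|f(\sigma+it)|^{2}\,dt<\infty$, then
$f(s)=\int_{0}^{\infty}g(y)e^{-(s-a)y}\,dy$ for some $g\in L^{2}(0,\infty)$.

\begin{lemma}
Under the hypotheses of Theorem 1, if $T\ge 15$ is not an ordinate, then
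\[
  \limsup_{Y\to\infty}\frac{1}{Y}\int_{0}^{Y}|\phi(y)-\phi_{T}(y)|^{2}\,dy
  \ll\frac{1}{T}.
\]
\end{lemma}

\pr The function $F$ is holomorphic for $\sigma>\cc$, and $F(s)\ll 1/|s|$
for $\sigma\ge\frac{5}{4}$. Together with Lemma 2, this shows that the
Paley--Wiener theorem applies to $F$ with $a=\cc+\delta$, for every
$\delta>0$. By~(\ref{eq:lap}) and the uniqueness of Laplace transforms,
$g(y)=e^{-\delta y}\phi(y)$. Thus $e^{-\delta y}\phi(y)\in L^{2}(0,\infty)$
for every $\delta>0$, and~(\ref{eq:lap}) holds for $\sigma>\cc$.

The same transform takes $\phi_{T}$ to
\[
  F_{T}(s)=\sum_{|\gamma|\le T}\frac{r_{\gamma}}{s-\rho},
\]
so Plancherel's theorem gives
\begin{equation}
  2\pi\int_{0}^{\infty}|\phi(y)-\phi_{T}(y)|^{2}e^{-2\delta y}\,dy
  =\int_{-\infty}^{\infty}|(F-F_{T})(\cc+\delta+it)|^{2}\,dt .
  \label{eq:pl}
\end{equation}
On the closed rectangle $\cc\le\sigma\le\frac{5}{4}$, $|t|\le T$, the poles
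of $F$ and $F_{T}$ cancel, so $F-F_{T}=O_{T}(1)$ there. For $|t|\ge T$ we
have $F_{T}(s)\ll_{T}1/|t|$, and Lemma 2 applies to $F$. Hence, for
$0<\delta\le\frac{3}{4}$, the right side of~(\ref{eq:pl}) is
\[
  O(\delta^{-1}T^{\delta-1})+O_{T}(1).
\]
Take $\delta=1/Y$, so that $e^{-2\delta y}\ge e^{-2}$ on $[0,Y]$. The lemma
follows on dividing by $Y$ and letting $Y\to\infty$.

\medskip
\noindent {\it Proof of Theorem 1.} Write
$\|h\|_{Y}^{2}=Y^{-1}\int_{0}^{Y}|h(y)|^{2}\,dy$ and
\[
  \eta_{T}=\limsup_{Y\to\infty}\|\phi-\phi_{T}\|_{Y}.
\]
By Lemma 3, $\eta_{T}\to 0$ as $T\to\infty$ through values that are not
ordinates. We shall use only this and the finiteness of $\beta$. By the
mean of a function $h$ we understand
$\lim_{Y\to\infty}Y^{-1}\int_{0}^{Y}h(y)\,dy$.

We take part $(ii)$ first. Since $e^{i\lambda y}$ has mean $0$ for real
$\lambda\ne 0$, the mean of $|\phi_{T}|^{2}$ is
$\beta_{T}=\sum_{|\gamma|\le T}|r_{\gamma}|^{2}$. By the triangle
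inequality, the upper and lower limits of $\|\phi\|_{Y}$ lie within
$\eta_{T}$ of $\sqrt{\beta_{T}}$. Letting $T\to\infty$ gives
$\|\phi\|_{Y}^{2}\to\beta$, which is $(ii)$ after the substitution
$x=e^{y}$.

For part $(i)$, first let $f$ be real, bounded and Lipschitz with constant
$L$. Any polynomial in $\phi_{T}$ is a trigonometric polynomial, and so has
a mean. As $\phi_{T}$ is real and bounded, the Weierstrass approximation
theorem shows that $f(\phi_{T})$ has a mean. Moreover,
\[
  \frac{1}{Y}\int_{0}^{Y}|f(\phi(y))-f(\phi_{T}(y))|\,dy
  \le L\|\phi-\phi_{T}\|_{Y}.
\]
So the upper and lower limits of $Y^{-1}\int_{0}^{Y}f(\phi(y))\,dy$ differ
by at most $2L\eta_{T}$. Letting $T\to\infty$, we see that $f(\phi)$ has a
mean.

Let $\nu_{Y}$ be the distribution of $\phi(y)$ when $y$ is uniform on
$[0,Y]$. By $(ii)$ the measures $\nu_{Y}$, $Y\ge 1$, have bounded second
moments, so they are tight. By Helly's theorem they converge weakly to a
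probability measure $\nu$ along some sequence $Y\to\infty$. For bounded
Lipschitz $f$ we have shown that $\lim_{Y\to\infty}\int f\,d\nu_{Y}$
exists, so this limit is $\int f\,d\nu$. Weak convergence can be tested on
bounded Lipschitz functions, and $(i)$ follows.

\section{Proof of Theorem 2}

For the upper bounds we need a version of Lemma 3 on intervals of length
one. The estimate~(\ref{eq:wi}) in its proof is of a standard type, going
back to Wiener \cite{W}.

\begin{lemma}
Under the hypotheses of Theorem 1, for $Y\ge 0$ and $T\ge 2$,
\[
  \int_{Y}^{Y+1}|\phi(y)-\phi_{T}(y)|^{2}\,dy\ll\frac{\log T}{T}+e^{-Y/2}.
\]
\end{lemma}

\pr By~(\ref{eq:nt}) we may let $U\to\infty$ through values at distance
$\gg 1/\log U$ from every ordinate. Since $r_{\gamma}\ll|\gamma|^{-1/2}$
by~(\ref{eq:dy}), Lemma 1 gives $F(\sigma\pm iU)\ll U^{-3/8}\log U$ for
$\frac{1}{4}\le\sigma\le\frac{3}{4}$. By the residue theorem,
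\[
  \phi_{U}(y)=\frac{e^{y/4}}{2\pi}\int_{-U}^{U}F(\tfrac{3}{4}+it)e^{ity}\,dt
  -\frac{e^{-y/4}}{2\pi}\int_{-U}^{U}F(\tfrac{1}{4}+it)e^{ity}\,dt+o(1),
\]
uniformly on the fixed interval $[Y,Y+1]$. We saw in the proof of Lemma 3
that $F(\frac{3}{4}+it)$ is the Fourier transform of the square integrable
function $e^{-y/4}\phi(y)$. By Lemma 2, $F(\frac{1}{4}+it)$ is the Fourier
transform of some $g\in L^{2}(\mathbb{R})$. Hence, by Plancherel's theorem,
\begin{equation}
  \phi_{U}(y)\to\phi(y)-e^{-y/4}g(y)\quad\mbox{in } L^{2}(Y,Y+1).
  \label{eq:conv}
\end{equation}

On $[Y,Y+1]$ we have $e^{1-(y-Y)^{2}}\ge 1$. Inserting this weight and
integrating over $\mathbb{R}$, we find for $U>T$ that
\begin{equation}
\begin{split}
  \int_{Y}^{Y+1}|\phi_{U}-\phi_{T}|^{2}\,dy
  &\ll\sum_{T<|\gamma|,|\lambda|\le U}|r_{\gamma}r_{\lambda}|\,
     e^{-(\gamma-\lambda)^{2}/4} \\
  &\ll\sum_{|\gamma|>T}|r_{\gamma}|^{2}\log|\gamma|\ll\frac{\log T}{T}.
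\end{split}
\label{eq:wi}
\end{equation}
Here $\lambda$ also runs over ordinates. The second step uses
$2|r_{\gamma}r_{\lambda}|\le|r_{\gamma}|^{2}+|r_{\lambda}|^{2}$ and the
bound $\sum_{\lambda}e^{-(\gamma-\lambda)^{2}/4}\ll\log|\gamma|$, which
comes from~(\ref{eq:nt}). The third uses~(\ref{eq:dy}). The lemma follows
from~(\ref{eq:conv}) and~(\ref{eq:wi}), since $g$ does not depend on $Y$ or
$T$.

\medskip
In part $(ii)$ below we use Gallagher's argument \cite{Ga}, as Ng does.

\medskip
\noindent {\it Proof of Theorem 2.} By Cauchy--Schwarz, (\ref{eq:dy})
and~(\ref{eq:nt}),
\begin{equation}
  |\phi_{T}(y)|\le
  \Big(\sum_{|\gamma|\le T}|\gamma|\,|r_{\gamma}|^{2}\Big)^{1/2}
  \Big(\sum_{|\gamma|\le T}\frac{1}{|\gamma|}\Big)^{1/2}\ll(\log T)^{3/2}.
  \label{eq:sup}
\end{equation}

\noindent $(i)$ Let $Y\ge 1$ and $T=e^{Y}$. The bound in Lemma 4 is then
$O(e^{-Y/2})$, so $\phi(y)-\phi_{T}(y)\ll 1$ for some
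$y\in[Y,Y+e^{-Y/2}]$. For this $y$, (\ref{eq:sup}) gives
$M(e^{y})\ll e^{Y/2}Y^{3/2}$. It remains to note that
$|M(e^{y})-M(e^{Y})|\le e^{y}-e^{Y}+1\ll e^{Y/2}$.

\noindent $(ii)$ For an integer $k\ge 2$, let $E_{k}$ be the set of
$y\in[k,k+1]$ with $|\phi(y)-\phi_{k^{2}}(y)|>1$. By Lemma 4 its measure is
$O(k^{-2}\log k)$, so $\bigcup_{k}E_{k}$ has finite measure. For $y\ge 2$
outside this union, (\ref{eq:sup}) gives $\phi(y)\ll(\log y)^{3/2}$.

\noindent $(iii)$ Since $\phi_{2}=0$, Lemma 4 gives
$\int_{k}^{k+1}\phi(y)^{2}\,dy\ll 1$ for $k\ge 0$. Hence
\[
  \int_{1}^{X}\frac{M(x)^{2}}{x}\,dx=\int_{0}^{\log X}e^{y}\phi(y)^{2}\,dy
  \ll\sum_{0\le k\le\log X}e^{k}\ll X .
\]

\section{Proof of Theorem 3}

In Section 2, the only reason for assuming more than $\beta<\infty$ was the
factor $t^{\delta/2}$ in Lemma 1. We remove it with the following classical
maximum principle.

\begin{lemma}
Let $H$ be holomorphic and of at most polynomial growth on the closed strip
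$a\le\sigma\le b$. If $\int|H(\sigma+it)|^{2}\,dt\le B$ for $\sigma=a$ and
for $\sigma=b$, then the same bound holds for $a\le\sigma\le b$.
\end{lemma}

\pr Let $h$ be continuous and compactly supported, with $\int|h|^{2}=1$.
The function $\int H(s+iu)h(u)\,du$ is holomorphic and of at most
polynomial growth on the strip. By Cauchy--Schwarz its modulus is at most
$\sqrt{B}$ on both edges, and by the Phragm\'{e}n--Lindel\"{o}f principle
the same is true inside. Now put $s=\sigma$ and take the supremum over $h$.

\medskip
\noindent {\it Proof of Theorem 3.} The necessity of the three conditions
is the result quoted from \cite{T} in the introduction. Suppose that they
hold. Fix $T\ge 15$, not an ordinate, and let $0<\delta\le\frac{1}{4}$. On
the strip $\cc+\delta\le\sigma\le\frac{5}{4}$ define
\[
  H(s)=(F(s)-F_{T}(s))\,w(s),\qquad
  w(s)=\frac{\Gamma(1+z/4)}{\Gamma(1-z/4)},\qquad z=s-\cc-2\delta .
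\]
The function $w$ is holomorphic and non-zero there, and Stirling's formula
gives $|w(s)|\asymp(1+|t|)^{\mathrm{Re}(z)/2}$ uniformly in $\delta$. The
$r_{\gamma}$ are bounded, so $H$ has at most polynomial growth by Lemma 1.

On the right edge, $H(s)\ll_{T}(1+|t|)^{-5/8}$, so
$\int|H|^{2}\,dt=O_{T}(1)$. On the left edge,
$|w(s)|\asymp(1+|t|)^{-\delta/2}$, which cancels the factor $t^{\delta/2}$
in Lemma 1. We integrate $|Fw|^{2}$ over $|t|\ge T$ as in Lemma 2, and
treat $F_{T}$ and the range $|t|\le T$ as in Lemma 3. This gives
\begin{equation}
  \int_{-\infty}^{\infty}|H(\sigma+it)|^{2}\,dt
  =O\Big(\frac{1}{\delta}\sum_{\gamma\ge T^{*}}|r_{\gamma}|^{2}\Big)+O_{T}(1)
  \label{eq:H}
\end{equation}
for $\sigma=\cc+\delta$. By Lemma 5, (\ref{eq:H}) holds throughout the
strip.

For $\cc+2\delta\le\sigma\le\frac{5}{4}$ we have $|w(s)|\gg 1$, so on these
lines~(\ref{eq:H}) also holds with $F-F_{T}$ in place of $H$. In particular
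$\int|F(\sigma+it)|^{2}\,dt$ is bounded for $\sigma\ge\cc+2\delta$. As
$\delta$ may be arbitrarily small, the Paley--Wiener theorem applies as
before, and~(\ref{eq:pl}) remains valid. Using~(\ref{eq:pl}) with $2\delta$
in place of $\delta$, and taking $\delta=1/Y$, we obtain
\[
  \eta_{T}^{2}\ll\sum_{\gamma\ge T^{*}}|r_{\gamma}|^{2}.
\]
The right side tends to $0$ as $T\to\infty$, because $\beta<\infty$. The
proof of Theorem 1 now yields both of its conclusions, and the second of
them contains~(\ref{eq:wmc}).

\end{document}
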